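\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsfonts, amsthm}

\newcommand{\card}[1]{\lvert#1\rvert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ipr}[2]{\left\langle #1, #2 \right\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sph}{\mathbb{S}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\pos}{pos}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Edge-antipodal and subequilateral polytopes]{The growth rate of edge-antipodal and subequilateral polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A polytope is \emph{edge-antipodal} if the endpoints of each edge lie on opposite supporting hyperplanes.
Equivalently, it is \emph{subequilateral} in some norm, that is, all its edges are diameters.
K.~J.~Swanepoel (Period.\ Math.\ Hungar.\ \textbf{54} (2007), 99--106) proved that such a $d$-polytope has at most $(\frac d2+1)^d$ vertices, and conjectured that there is an upper bound exponential in $d$.
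We show that the largest possible number of vertices is $d^{d/2+o(d)}$, so that the conjecture is false.
More precisely, we prove the upper bound $(8d)^{d/2}$, and for all large $d$ we construct centrally symmetric examples with at least $(d/(66\log d))^{d/2}$ vertices.
Examples with more than $2^d$ vertices exist for every $d\geq 452$.
\end{abstract}

\maketitle

\section{Notation}
We write $o$ for the origin of $\R^d$, $\ipr{\cdot}{\cdot}$ for the standard inner product, $\norm{\cdot}_2$ for the Euclidean norm, $\sph^{d-1}$ for its unit sphere, and $\kappa_d$ for the volume of its unit ball.
The convex hull, positive hull and volume of a set $A$ are $\conv A$, $\pos A$ and $\vol(A)$, and $\card{A}$ is its cardinality.
We call $A$ \emph{symmetric} if $A=-A$.
The \emph{polar} of a symmetric convex body $L$ is $L^\circ:=\{v:\ipr{v}{z}\leq 1\text{ for all }z\in L\}$.
Two vertices of a polytope are \emph{neighbours} if an edge joins them.
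Points $x,y$ of a polytope $P$ are \emph{antipodal} in $P$ if some linear functional $\varphi$ satisfies $\varphi(x)<\varphi(y)$ and $\varphi(x)\leq\varphi(z)\leq\varphi(y)$ for all $z\in P$.
Logarithms are natural unless a base is shown.
Standard facts on convex bodies and polytopes can be found in \cite{Schneider, Ziegler}.

\section{Introduction}

\subsection{Antipodal and edge-antipodal polytopes}
By a theorem of Danzer and Gr\"unbaum \cite{DG}, a $d$-polytope in which every two vertices are antipodal has no more vertices than the $d$-cube.
Talata \cite{Talata} proposed asking for antipodality of neighbours only, and polytopes with this property are called \emph{edge-antipodal}.
Let $f(d)$ be the largest number of vertices of an edge-antipodal $d$-polytope.
Csik\'os \cite{Csikos} showed that $f(3)\leq 12$, and K.~Bezdek, Bisztriczky and B\"or\"oczky \cite{BBB} that $f(3)=8$.
P\'or \cite{Por} proved that $f(d)$ is always finite, and Swanepoel \cite{Sw07} obtained the explicit estimate
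\begin{equation}\label{old}
f(d)\leq\Bigl(\frac d2+1\Bigr)^d\qquad(d\geq 2).
\end{equation}
To our knowledge, \eqref{old} and the bound $f(d)\geq 2^d$ given by the cube have remained the best general estimates.
Swanepoel suggested in \cite{Sw07} that $f(d)$ is at most exponential in $d$, and possibly equal to $2^d$.
The exponential bound is stated as a conjecture in his survey \cite[Section~3.3]{Sw18}.

We first lower the right-hand side of \eqref{old} to roughly its square root.

\begin{theorem}\label{th1}
For each $d\geq 2$, an edge-antipodal $d$-polytope has at most $(8d)^{d/2}$ vertices.
\end{theorem}

This is smaller than \eqref{old} as soon as $d\geq 28$.
Our main result is that the exponent $d/2$ is the correct one.

\begin{theorem}\label{th2}
For each sufficiently large $d$ there is a symmetric edge-antipodal $d$-polytope with at least
\[ \Bigl(\frac{d}{66\log d}\Bigr)^{d/2} \]
vertices.
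\end{theorem}

Thus there is no exponential upper bound, even for symmetric polytopes, and
\[ \log f(d)=\tfrac12\,d\log d+O(d\log\log d). \]
Theorem~\ref{th1} is proved in Section~\ref{s3} and Theorem~\ref{th2} in Section~\ref{s4}.
The two bounds for $f(d)^{1/d}$ still differ by a factor of order $\sqrt{\log d}$, which we have not been able to remove.
This gap, and the dimensions in which $f(d)>2^d$, are discussed in Section~\ref{s5}.

\subsection{Equilateral and subequilateral polytopes}
Petty \cite{Petty} deduced from the theorem of Danzer and Gr\"unbaum that an equidistant set in a $d$-dimensional normed space has at most $2^d$ points.
Following \cite{Sw07}, call a polytope in a normed space \emph{subequilateral} if every edge is as long as the diameter of the polytope.
Such polytopes go back to the work of Lawlor and Morgan \cite{LM} on energy-minimizing cones.

The endpoints of a diameter are antipodal, so subequilateral polytopes are edge-antipodal.
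Conversely, an edge-antipodal $d$-polytope $P\subset\R^d$ is subequilateral in the norm with unit ball $P-P$ (see \cite{Talata, Csikos, Sw07}).
If $P$ is symmetric, then $P-P=2P$.
Theorems~\ref{th1} and \ref{th2} therefore have the following metric form.

\begin{theorem}\label{th3}
In any normed space, a subequilateral $d$-polytope with $d\geq 2$ has at most $(8d)^{d/2}$ vertices.
For each sufficiently large $d$ there is a norm on $\R^d$ whose unit ball is a polytope with at least $(d/(66\log d))^{d/2}$ vertices, all of whose edges have length $2$.
\end{theorem}

\section{A measure of exposedness}\label{s3}
The proof of \eqref{old} rests on a lower bound for the distance between two vertices.
We use instead that each vertex is far from the convex hull of all the others.
Say that a polytope with vertex set $V$ is \emph{$\lambda$-exposed} if for each $x\in V$ there is a vector $u_x$ such that
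\begin{equation}\label{exposed}
1\leq\ipr{u_x}{y-x}\leq\lambda\qquad\text{for all }y\in V\setminus\{x\}.
\end{equation}
The first lemma is a dual form of \cite[Lemma~2]{Sw07}, and the use of Carath\'eodory's theorem in its proof comes from there.

\begin{lemma}\label{l1}
Every edge-antipodal $d$-polytope is $d$-exposed.
\end{lemma}

\begin{proof}
Let $P\subset\R^d$ be edge-antipodal, and translate it so that the vertex under consideration is $o$.
Let $w_1,\dots,w_n$ be the neighbours of $o$, and put $Q=\conv\{w_1,\dots,w_n\}$.
Then $o\notin Q$ and $P\subseteq\pos Q$.
Since $o$ and $w_i$ are antipodal, there is a vector $u_i$ with $\ipr{u_i}{w_i}=1$ and $0\leq\ipr{u_i}{z}\leq 1$ for all $z\in P$.

Given $z\in Q$, let $\tau\in(0,1]$ be the smallest positive number with $\tau z\in Q$.
The point $\tau z$ is not interior to $Q$, so it lies in a face of $Q$ of dimension at most $d-1$ (possibly $Q$ itself).
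By Carath\'eodory's theorem it is a convex combination $\sum_j\mu_jw_j$ with at most $d$ nonzero coefficients.
Choosing $i$ with $\mu_i\geq 1/d$, we find
\[ \ipr{u_i}{z}\geq\ipr{u_i}{\tau z}\geq\mu_i\geq 1/d. \]
Since such an $i$ exists for every $z\in Q$, the minimax theorem gives a single $\bar u\in\conv\{u_1,\dots,u_n\}$ with $\ipr{\bar u}{z}\geq 1/d$ for all $z\in Q$.

Put $u=d\bar u$.
Then $\ipr{u}{z}\leq d$ for all $z\in P$, and $\ipr{u}{w_i}\geq 1$ for all $i$.
In particular, $o$ is the only point of $P$ at which $\ipr{u}{\cdot}$ is minimal.
Hence every vertex $y\neq o$ is joined to $o$ by a path of edges along which $\ipr{u}{\cdot}$ decreases.
The last vertex before $o$ on this path is some $w_i$, and so $\ipr{u}{y}\geq\ipr{u}{w_i}\geq 1$.
\end{proof}

To count the vertices of a $\lambda$-exposed polytope, we associate to each vertex one set in the polytope and one in the dual space, and bound the product of their volumes from below.
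This is the method of Nasz\'odi, Nazarov and Ryabogin \cite{NNR} (see also \cite{AFM}).
Indeed, with an unspecified constant in place of $8$, the next lemma can be deduced from their approximation theorem.
We give a direct proof, which needs the following inequalities.
Rogers and Shephard \cite{RS} showed that a convex body $A\subset\R^d$ containing $o$ satisfies
\begin{equation}\label{RS}
\vol(\conv(A\cup -A))\leq 2^d\vol(A).
\end{equation}
For any symmetric convex body $L\subset\R^d$,
\begin{equation}\label{mahler}
2^{-d}\kappa_d^2\leq\vol(L)\vol(L^\circ)\leq\kappa_d^2.
\end{equation}
Here the upper bound is the Blaschke--Santal\'o inequality \cite{Schneider}, and the lower bound is Kuperberg's version \cite[Corollary~1.6]{Kuperberg} of the Bourgain--Milman inequality.

\begin{lemma}\label{l2}
A $\lambda$-exposed $d$-polytope has at most $(8\lambda)^{d/2}$ vertices.
\end{lemma}

\begin{proof}
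Let $P\subset\R^d$ be the polytope, $V$ its vertex set, and $K=P-P$.
For $x\in V$ take $u_x$ as in \eqref{exposed}, put $C_x=\pos(P-x)$, and define
\begin{align*}
A_x&=\{z\in C_x:\ipr{u_x}{z}\leq 1\},\\
I_x&=\{v\in\R^d: 0\leq\ipr{v}{z}\leq\ipr{u_x}{z}\text{ for all }z\in C_x\}.
\end{align*}

The set $A_x$ is the convex hull of $o$ and the points $(y-x)/\ipr{u_x}{y-x}$, $y\in V\setminus\{x\}$.
It is thus a convex body, and $x+A_x\subseteq P$ by \eqref{exposed}.
Suppose that a convex combination $z=\sum_{y\in V}\mu_yy$ lies in the interior of $x+\frac12A_x$.
Then $1-\mu_x\leq\ipr{u_x}{z-x}<1/2$, and $\mu_x>1/2$ can hold for only one vertex $x$.
So the sets $x+\frac12A_x$ form a packing in $P$.
Together with the Brunn--Minkowski inequality, this gives
\begin{equation}\label{primal}
\sum_{x\in V}\vol(A_x)\leq 2^d\vol(P)\leq\vol(K).
\end{equation}

If $v$ is an interior point of $I_x$, then $x$ is the unique point of $P$ minimizing $\ipr{v}{\cdot}$.
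Hence the sets $I_x$ also have disjoint interiors.
For $v\in I_x$ and $z\in P$ we have $0\leq\ipr{v}{z-x}\leq\lambda$, so $I_x\subseteq\lambda K^\circ$.
Therefore
\begin{equation}\label{dual}
\sum_{x\in V}\vol(I_x)\leq\lambda^d\vol(K^\circ).
\end{equation}

Now fix $x$ and let $L=\conv(A_x\cup -A_x)$.
By homogeneity, each $v\in L^\circ$ satisfies $\abs{\ipr{v}{z}}\leq\ipr{u_x}{z}$ for all $z\in C_x$.
Consequently $\frac12(u_x+L^\circ)\subseteq I_x$, and \eqref{RS} and \eqref{mahler} yield
\[ \vol(A_x)\vol(I_x)\geq 4^{-d}\vol(L)\vol(L^\circ)\geq 8^{-d}\kappa_d^2. \]
Using the Cauchy--Schwarz inequality, \eqref{primal}, \eqref{dual} and \eqref{mahler}, we conclude that
\begin{align*}
\card{V}^2\,8^{-d}\kappa_d^2&\leq\Bigl(\sum_{x\in V}\sqrt{\vol(A_x)\vol(I_x)}\Bigr)^2\\
&\leq\lambda^d\vol(K)\vol(K^\circ)\leq\lambda^d\kappa_d^2.\qedhere
\end{align*}
\end{proof}

Theorem~\ref{th1} is the combination of Lemmas~\ref{l1} and \ref{l2}.\qed

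\section{Hiding short segments}\label{s4}
Two vertices of an edge-antipodal polytope can be close together if the segment between them is hidden by the remaining vertices, as happens in the examples of Talata and Swanepoel described in \cite{Sw07}.
We use a small set $T$ to hide all the segments between the points of a very large set $S$ simultaneously.
The next lemma shows that the edges inside $T$ may be ignored, at the price of about $\log_2\card{T}$ extra dimensions.

\begin{lemma}\label{l3}
Let $S$ and $T$ be nonempty finite symmetric subsets of $\R^n$ with the following properties.
\begin{enumerate}
\item[(i)] $S$ is disjoint from $\conv T$, but $\frac12(x+y)\in\conv T$ for all distinct $x,y\in S$.
\item[(ii)] For all $x\in S$ and $t\in T$ there is a linear functional $\varphi$ with $\varphi(x)=1$, $\varphi(t)=-1$, and $\abs{\varphi}\leq 1$ on $T$.
\end{enumerate}
Then for each integer $d\geq n+\log_2\card{T}$ there is a symmetric edge-antipodal $d$-polytope with at least $\card{S}$ vertices.
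\end{lemma}

\begin{proof}
By (ii), $o\notin T$, so $T$ consists of $\card{T}/2$ pairs $\{t,-t\}$.
Let $D=\lceil\log_2\card{T}\rceil$.
The set $\{-1,1\}^D$ consists of $2^{D-1}\geq\card{T}/2$ pairs of opposite points.
Assign one of these pairs, $Z_t=Z_{-t}$, to each pair $\{t,-t\}\subseteq T$, using none of them twice.
In $\R^n\times\R^D$ define
\[ S'=S\times\{o\},\qquad T'=\{(t,\zeta):t\in T,\ \zeta\in Z_t\},\qquad P=\conv(S'\cup T'). \]
The polytope $P$ is symmetric.
Since $(t,o)$ is the midpoint of two points of $T'$ for each $t\in T$, we have
\begin{equation}\label{section}
(\conv T)\times\{o\}\subseteq\conv T'.
\end{equation}
We regard functionals on $\R^n$ as functionals on $\R^n\times\R^D$ that depend only on the first component.

\emph{Each point of $S'$ is a vertex of $P$.}
Given $x\in S$, choose a functional $\psi$ with $\psi(x)>c:=\max_T\psi$.
For any other $y\in S$, (i) gives $\psi(y)\leq 2c-\psi(x)<c$.
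So $(x,o)$ is the only point of $P$ maximizing $\psi$.

\emph{No two points of $S'$ are neighbours.}
By (i) and \eqref{section}, their midpoint is a convex combination of points of $T'$.
Any face of $P$ that contains the midpoint therefore contains a point of $T'$.
The segment between the two points contains no such point, as it lies in $\R^n\times\{o\}$.

\emph{Each point of $S'$ is antipodal to each point of $T'$.}
Let $x\in S$ and $t\in T$, and take $\varphi$ from (ii).
For $y\in S\setminus\{x\}$, (i) gives $\varphi(y)\leq 2-\varphi(x)=1$.
Since $S$ is symmetric, it follows that $\abs{\varphi}\leq 1$ on $S$, and hence on $P$.
The functional $\varphi$ takes the value $1$ at $(x,o)$ and the value $-1$ at $(t,\zeta)$ for both $\zeta\in Z_t$.

\emph{Any two distinct points $(t,\zeta),(t',\zeta')\in T'$ are antipodal.}
If $\zeta\neq\zeta'$, then one of the last $D$ coordinates is $1$ at one of the points and $-1$ at the other, and this coordinate lies in $[-1,1]$ throughout $P$.
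If $\zeta=\zeta'$, then $Z_t=Z_{t'}$, so $t'=-t$, and we can use the functional $\varphi$ of the previous paragraph, for any $x\in S$.

Thus $P$ is edge-antipodal, has at least $\card{S}$ vertices, and has dimension at most $n+D\leq d$.
The prism $P\times[-1,1]$ is again symmetric and edge-antipodal, because each of its edges is either parallel to the new axis or a translate of an edge of $P$.
Forming prisms repeatedly raises the dimension to $d$.
\end{proof}

Our set $S$ will be a multiple of a code in a product of spheres, which we find by the usual greedy argument of coding theory.

\begin{lemma}\label{l4}
Let $k\geq 3$ and $m\geq 6$ be integers.
There is a finite symmetric set $E\subset(\sph^{k-1})^m$ with $\card{E}\geq(m/24)^{(k-1)m/2}$ such that
\begin{equation}\label{code}
\sum_{j=1}^m\norm{a_j-b_j}_2^2\geq 24
\end{equation}
for any two distinct elements $a=(a_1,\dots,a_m)$ and $b=(b_1,\dots,b_m)$ of $E$.
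\end{lemma}

\begin{proof}
Let $E$ be maximal among the symmetric sets satisfying \eqref{code}.
It is finite by compactness.
Any two opposite points satisfy \eqref{code}, since $4m\geq 24$.
So for every $b\in(\sph^{k-1})^m$ there is an $a\in E$ for which \eqref{code} fails, as otherwise we could add $\pm b$ to $E$.
Hence $\card{E}\geq 1/p$, where $p$ is the probability that
\[ \sum_{j=1}^m s_j<12,\qquad s_j:=1-\ipr{a_j}{b_j}=\tfrac12\norm{a_j-b_j}_2^2, \]
when $a$ is fixed and $b$ is uniformly distributed.

Put $\alpha=(k-1)/2\geq 1$.
The $s_j$ are independent, and each has the density
\[ \frac{\Gamma(\alpha+\frac12)}{\sqrt{\pi}\,\Gamma(\alpha)}\bigl(s(2-s)\bigr)^{\alpha-1}\leq\frac{2^{\alpha}\,\Gamma(\alpha+\frac12)}{2\sqrt{\pi}}\cdot\frac{s^{\alpha-1}}{\Gamma(\alpha)}\qquad(0<s<2). \]
By Dirichlet's formula, the integral of $\prod_j\bigl(s_j^{\alpha-1}/\Gamma(\alpha)\bigr)$ over the simplex $s_j\geq 0$, $\sum_js_j\leq 12$ equals $12^{\alpha m}/\Gamma(\alpha m+1)$.
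Therefore
\begin{equation}\label{prob}
p\leq\Bigl(\frac{\Gamma(\alpha+\frac12)}{2\sqrt{\pi}}\Bigr)^m\frac{24^{\alpha m}}{\Gamma(\alpha m+1)}.
\end{equation}
The logarithmic convexity of $\Gamma$ and Stirling's formula give
\[ \Gamma(\alpha+\tfrac12)\leq\sqrt{\alpha}\,\Gamma(\alpha)\leq\sqrt{2\pi}\,e^{1/12}(\alpha/e)^\alpha\leq 2\sqrt{\pi}\,(\alpha/e)^\alpha \]
and $\Gamma(\alpha m+1)\geq(\alpha m/e)^{\alpha m}$.
Substituting into \eqref{prob}, we obtain $p\leq(24/m)^{\alpha m}$.
\end{proof}

It remains to find $T$.
We work in the $\ell_1$-sum of $m$ Euclidean spaces.
There, a point that is spread evenly over the summands and lies just outside the unit ball can see every extreme point of the ball, which is what condition (ii) requires.

\begin{lemma}\label{l5}
Let $k$, $m$ and $E$ be as in Lemma~\ref{l4}, and let $d$ be an integer with
\begin{equation}\label{dim}
d\geq km+\log_2m+k\log_2(1+\sqrt{2m}).
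\end{equation}
Then there is a symmetric edge-antipodal $d$-polytope with at least $\card{E}$ vertices.
\end{lemma}

\begin{proof}
Give $\R^{km}=(\R^k)^m$ the norm $\norm{(z_1,\dots,z_m)}=\sum_j\norm{z_j}_2$, and denote its unit ball by $B$.
Let $N$ be maximal among the symmetric subsets of $\sph^{k-1}$ in which all distances are at least $\sqrt{2/m}$.
The Euclidean balls of radius $1/\sqrt{2m}$ around the points of $N$ do not overlap, so a comparison of volumes shows that $\card{N}\leq(1+\sqrt{2m})^k$.
By maximality, for each $v\in\sph^{k-1}$ there is a $w\in N$ with $\norm{v-w}_2^2<2/m$, that is, with $\ipr{v}{w}>1-1/m$.
Hence $\conv N$ contains the Euclidean ball of radius $1-1/m$ around $o$.

Let $T$ be the set of all points of $(\R^k)^m$ that have one component in $N$ and all other components equal to $o$.
Then
\[ \card{T}\leq m(1+\sqrt{2m})^k\qquad\text{and}\qquad\Bigl(1-\frac1m\Bigr)B\subseteq\conv T\subseteq B. \]
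Put
\[ S=\frac{1}{m-2}\,E. \]
Both $S$ and $T$ are symmetric, and in view of \eqref{dim} it suffices to verify conditions (i) and (ii) of Lemma~\ref{l3}.

Each $x\in S$ has norm $m/(m-2)>1$, so $x\notin\conv T$.
Let $x=a/(m-2)$ and $y=b/(m-2)$, where $a,b\in E$ are distinct.
For each $j$,
\[ \norm{\tfrac12(a_j+b_j)}_2=\sqrt{1-\tfrac14\norm{a_j-b_j}_2^2}\leq 1-\tfrac18\norm{a_j-b_j}_2^2. \]
Summing over $j$ and applying \eqref{code}, we get
\[ \norm{\tfrac12(x+y)}\leq\frac{m-3}{m-2}\leq 1-\frac1m. \]
Thus $\frac12(x+y)\in\conv T$, which proves (i).

For (ii), let $x=a/(m-2)\in S$, and let $t\in T$ have $i$th component $w\in N$.
Define
\[ \varphi(z)=\theta\sum_{j\neq i}\ipr{a_j}{z_j}-\ipr{w}{z_i},\qquad\text{where}\quad\theta=\frac{m-2+\ipr{w}{a_i}}{m-1}. \]
Since $0\leq\theta\leq 1$, we have $\abs{\varphi(z)}\leq\norm{z}$ for all $z$, so $\abs{\varphi}\leq 1$ on $T$.
Finally, $\varphi(t)=-1$ and
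\[ \varphi(x)=\frac{\theta(m-1)-\ipr{w}{a_i}}{m-2}=1.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
For large $d$ let $k=\lfloor\log d\rfloor$ and $m=\lfloor d/k-2\log_2d\rfloor$.
Then $km\leq d-2k\log_2d$, while $m$ and $1+\sqrt{2m}$ are both at most $d$, so \eqref{dim} holds.
Also, $km=d-O(\log^2d)$ and $m=(1+o(1))d/\log d$, whence $m\log(m/24)=(1+o(1))d$.
By Lemmas~\ref{l4} and \ref{l5} there is a symmetric edge-antipodal $d$-polytope for which the logarithm of the number of vertices is at least
\[ \frac{km-m}{2}\log\frac{m}{24}=\frac d2\Bigl(\log\frac{d}{24\log d}-1+o(1)\Bigr). \]
The theorem follows, since $24e<66$.
\end{proof}

\section{Concluding remarks}\label{s5}

\subsection{Sharpness of Lemmas~\ref{l1} and \ref{l2}}
Theorems~\ref{th1} and \ref{th2} place $f(d)^{1/d}$ between $\sqrt{d/(66\log d)}$ and $\sqrt{8d}$ for large $d$.
We do not know whether $f(d)^{1/d}/\sqrt d$ tends to $0$.
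If it does, then this cannot be shown by sharpening either lemma of Section~\ref{s3}.
The $d$-cube is not $\lambda$-exposed for any $\lambda<d$, so Lemma~\ref{l1} is best possible.
As for Lemma~\ref{l2}, let $d\geq 4$, and let $V$ be a maximal subset of $\sph^{d-1}$ in which all distances are at least $2/\sqrt d$.
The vectors $u_x=-\frac d2x$ show that $\conv V$ is $d$-exposed.
The caps of Euclidean radius $2/\sqrt d$ around the points of $V$ cover the sphere, and each has normalized measure at most $(2/\sqrt d)^{d-1}$.
Hence $\card{V}\geq(d/4)^{(d-1)/2}$.

The logarithm in Theorem~\ref{th2} comes from two competing effects.
The code $E$ has about $(\sqrt m)^{(k-1)m}$ points, so we would like $m$ to be large.
However, each of the $m$ summands spends one of its $k$ dimensions on the radial direction.
The two losses balance when $k$ is about $\log d$.

\subsection{Polytopes with more than $2^d$ vertices}
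For $k=3$, inequality \eqref{prob} reads $p\leq 6^m/m!$.
Take $m=144$.
Since $144(1+\sqrt{288})^3<144\cdot 18^3<2^{20}$, condition \eqref{dim} holds with $d=432+20$, and Lemma~\ref{l5} gives
\[ f(452)\geq\frac{144!}{6^{144}}>30\Bigl(\frac{24}{e}\Bigr)^{144}>2^{457}. \]
Forming prisms shows that $f(d+1)\geq 2f(d)$, so $f(d)>2^d$ for all $d\geq 452$.
On the other hand, $f(d)=2^d$ for $d\leq 3$ by \cite{BBB}.
We have not tried to optimize the number $452$, and it would be interesting to know the first dimension in which the cube is not extremal.

\end{document}
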